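\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A Uniform Concentration Inequality for the Log-likelihood of Determinantal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the log-likelihood of a determinantal measure concentrates around the negative entropy almost as sharply as that of independent variables, uniformly over all kernels. For $n$ points among $nK$ sites, the standard deviation is at most $\sqrt n\,(\frac12\log K+O(\log\log n))$, and a Bernstein inequality holds at this scale. The term $\frac12\log K$ is optimal. For arbitrary Hermitian kernels on $N$ sites the variance is $O(N(\log\log N)^2)$. Up to the iterated logarithm, this is a discrete counterpart of the Bobkov--Madiman theorem. The same bounds are false for strongly log-concave measures. We apply the results to source coding and to the Shannon--McMillan--Breiman theorem.
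\end{abstract}

{\it Keywords:} Concentration inequality; entropy; varentropy; determinantal measure; asymptotic equipartition; random partition

\section{Main result}

For $n$ independent letters from an alphabet of size $K$, Zhao \cite{zhao} proved that the log-likelihood fluctuates by $O(\sqrt n\log K)$, however small the individual probabilities are, and proposed extending this to dependent variables. We carry out the extension for determinantal measures \cite{lyons}. These include weighted spanning trees, volume sampling, discrete orthogonal polynomial ensembles and measurements of Slater states. No stationarity or mixing is assumed.

Let $\mathcal P(n,N)$ be the set of orthogonal projections of rank $n\ge1$ on $\C^N$. Each $P\in\mathcal P(n,N)$ defines a random $n$-element subset $S$ of $[N]=\{1,\dots,N\}$, whose probabilities are the principal minors $\mu(S)=\det P_S$. Write
\[
L(S)=-\log\mu(S),\qquad H=\E L,\qquad K=N/n,\qquad \ell_n=\log\log(n+15).
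\]
Thus $H$ is the entropy, and $\ell_n\ge1$. With $p_j=P_{jj}=\PP(j\in S)$, we split $L$ as
\[
L=Y+D,\qquad Y(S)=-\sum_{j\in S}\log p_j,\qquad D(S)=-\log\frac{\det P_S}{\prod_{j\in S}p_j}.
\]
The model of \cite{zhao} is the case in which $P$ consists of $n$ diagonal blocks of size $K$ and rank one. There $D=0$. Throughout, $c,C,C_0,C_1$ are positive absolute constants, and $c,C$ may change from line to line.

\begin{theorem}[Main result]\label{thm:main}
For $1\le n\le N$ and $\epsilon>0$,
\begin{align}
\sup_{P\in\mathcal P(n,N)}\PP\left(\frac{|L-H|}{n}\ge\epsilon\right)&\le2\exp\left(-\frac{cn\epsilon^2}{(\log K+\ell_n)^2+\epsilon}\right),\label{main1}\\
\sup_{P\in\mathcal P(n,N)}\sqrt{\Var L}&\le\sqrt n\left(\tfrac12\log K+C\ell_n\right).\label{main2}
\end{align}
Moreover, for every $P\in\mathcal P(n,N)$ and $|\lambda|\le c$,
\begin{equation}\label{main3}
\log\E e^{\lambda(D-\E D)}\le C\lambda^2n\ell_n^2 .
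\end{equation}
\end{theorem}

Three comments are in order. First, the bounds require nothing of the kernel. Its minors may vanish or be arbitrarily small, and its entries need not decay. Second, \eqref{main3} does not involve $N$, so dependence contributes only $O(\sqrt n\,\ell_n)$ to the fluctuations on an alphabet of any size. Third, Theorem \ref{thm:opt} below shows that for integer $K$,
\[
\sup_{P\in\mathcal P(n,nK)}\Var L=\left(\tfrac14+o(1)\right)n(\log K)^2\qquad\text{when }\frac{\log K}{\ell_n}\to\infty .
\]
In this regime the worst determinantal measure is asymptotically no worse than the worst product measure. For bounded $K\ge3$ a factor $\ell_n^2$ separates the upper and lower bounds, and we do not know whether it can be removed.

\section{Motivation and related work}

Bobkov and Madiman \cite{bm} proved that the log-likelihood of any log-concave density on $\mathbb R^N$ has variance $O(N)$; see \cite{fmw} for the sharp form. Hermon, Huang, Pedrotti and Salez \cite{hhps} called for discrete analogues and proved one for conjugacy-invariant random walks. Zhao \cite{zhao2} treated independent variables on countable alphabets.

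Among determinantal and related models, equipartition has been proved for particular families, including Plancherel measures \cite{buf} and $\beta$-ensembles, where a central limit theorem is also known \cite{bmss}. M\'esz\'aros \cite{mes} proved convergence of the normalized entropy along tight, locally convergent sequences of kernels. These results do not give fluctuation bounds that are uniform in the kernel.

Lipschitz functions of a determinantal set concentrate \cite{pp}, but $L$ has no uniform Lipschitz constant. The best general estimate we know how to extract from earlier work is the following. Delete a uniformly chosen point of $S$, call the rest $R$, and resample the missing point. This chain has spectral gap at least $1/n$ for every strongly log-concave measure \cite{alov,cgm}, a class that contains ours. Given $R$, the variable $L$ is, up to a constant, the negative log-likelihood of a single letter. Hence \cite[Lemma 1]{zhao} gives, for $N\ge5$,
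\begin{equation}\label{soft}
\Var L\le n\,\E\Var(L\mid R)\le n(\log K+\log n)^2 .
\end{equation}
This already yields equipartition when $(\log K)^2/n\to0$. However, it has the order of the independent case only when $K$ is at least a power of $n$. Theorem \ref{thm:opt} shows that the term $\log n$ is really present for strongly log-concave measures. No argument valid for that whole class can therefore prove Theorem \ref{thm:main}.

We use instead a \emph{signed} measure on exchanges of one point for another. It obeys two Hilbert space inequalities, one because $P$ is a contraction and one because determinants are antisymmetric. A random partition assigns each exchange to one of the two.

Section \ref{sec:fixed} sets up these inequalities, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:ext} treats continuous alphabets and kernels that are not projections. Section \ref{sec:app} contains the applications.

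\section{Inequalities for a fixed kernel}\label{sec:fixed}

Discard the sites with $p_j=0$. Write $P_{ij}=x_ix_j^*$ with row vectors $x_j\in\C^n$ satisfying $\sum_jx_j^*x_j=I$, so that $\mu(S)=|\det(x_S)|^2$. The letter $R$ always denotes a set of $n-1$ sites, listed in increasing order, and $R+j$ means $R\cup\{j\}$. Put
\[
v_R(j)=\det(x_j,x_R).
\]
This is linear in $x_j$, so $Pv_R=v_R$. On the pairs with $v_R(j)\ne0$, define the measure $\nu(R,j)=|v_R(j)|^2=\mu(R+j)$. It has total mass $n$ and second marginal $p$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$, and $p(A)=\sum_{j\in A}p_j$.

For functions on the triples $(R,i,j)$ with $v_R(i)v_R(j)\ne0$, define
\[
B(F)=\sum_{R,i,j}\overline{v_R(i)}\,P_{ij}\,v_R(j)\,F(R,i,j).
\]
Interchanging $i$ and $j$ in a real $F$ conjugates $B(F)$. The function of interest is
\[
\Delta(R,i,j)=D(R+i)-D(R+j)=\log\frac{\mu(R+j)/p_j}{\mu(R+i)/p_i}.
\]
The first lemma is a standard computation in exterior algebra, in the spirit of \cite{lyons}.

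\begin{lemma}\label{lem:cov}
Let $\xi_j=\E[D\mid j\in S]-\E D$. For every $A\subset[N]$,
\[
\sum_{j\in A}p_j\xi_j=-B\big(\Delta\,\one_A(j)\big).
\]
\end{lemma}
\begin{proof}
The left side is the covariance of $D$ and $Z=|S\cap A|$. The unit tensor $\Psi(j_1,\dots,j_n)=\det(x_{j_1},\dots,x_{j_n})/\sqrt{n!}$ spans the antisymmetric part of $(\operatorname{range}P)^{\otimes n}$. Let $\Theta$ be multiplication by $\one_A$, and let a subscript $a$ indicate action on the $a$th factor. Then
\[
Z\Psi=\sum_a(P\Theta)_a\Psi+\sum_a((I-P)\Theta)_a\Psi .
\]
The first sum is antisymmetric and lies in $(\operatorname{range}P)^{\otimes n}$, so it is a multiple of $\Psi$. The second is orthogonal to $\Psi$, so it equals $(Z-\E Z)\Psi$. Pairing it with $D\Psi$ shows that the covariance is
\[
\sum_{R,j}D(R+j)\one_A(j)|v_R(j)|^2-B\big(D(R+i)\one_A(j)\big).
\]
Since $\sum_i\overline{v_R(i)}P_{ij}=\overline{v_R(j)}$, the first term equals $B(D(R+j)\one_A(j))$.
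\end{proof}

For $f(y)=\int\hat f(\zeta)e^{\ii\zeta y}\,d\zeta$, put $[f]=\int|\hat f|$. This norm is finite for Schwartz functions and invariant under dilation. Separating variables by a Fourier integral is a device from the theory of double operator integrals \cite{bs}. Logarithms of probability ratios are paired with bounded operators in a related way in \cite{amv}.

\begin{lemma}[Two bounds for $B$]\label{lem:two}
Let $[f]<\infty$.

\textup{(a)} Suppose that each $R$ comes with a partition of the sites into cells, and write $i\sim j$ if $i$ and $j$ share a cell. Then
\[
\big|B\big(f(\Delta)\,a(R,i)\,b(R,j)\,\one_{i\sim j}\big)\big|\le[f]\,\|a\|\,\|b\|.
\]
The right side may be multiplied by $\theta$ if, within every cell, the sites at which $a(R,\cdot)$ or $b(R,\cdot)$ is nonzero have total $p$-mass at most $\theta$.

\textup{(b)} If $|\alpha|\le1$, then for every function $g(S,j)$,
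\[
\big|B\big(f(\Delta)\,\alpha(i)\,g(R+i,j)\,b(R,j)\big)\big|\le[f]\Big(\sum_jp_j\E|g(S,j)|^2\Big)^{1/2}\|b\|.
\]
\end{lemma}
\begin{proof}
We have $e^{\ii\zeta\Delta}=e^{\ii\zeta D(R+i)}e^{-\ii\zeta D(R+j)}$. The first factor can be absorbed into $a$ or $g$, and the second into $b$. It therefore suffices to prove both bounds with $f(\Delta)$ and $[f]$ omitted.

For (a), the compression of $P$ to a set $A$ has operator norm at most $\min\{1,p(A)\}$. Apply this in each cell, and use the Cauchy--Schwarz inequality over the cells and over $R$.

For (b), fix $j$ and let $\phi_i=\alpha(i)P_{ij}$, so that $|\phi|^2\le p_j$. The numbers $g(S,j)\overline{\det(x_S)}$ are the coordinates of a vector in $\bigwedge^n\C^N$ of squared norm $\E|g(S,j)|^2$. Contraction with $\phi$ maps $\bigwedge^n\C^N$ to $\bigwedge^{n-1}\C^N$ with norm at most $|\phi|$, because in a suitable orthonormal basis it deletes the first basis vector and multiplies by $|\phi|$. Thus
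\[
\sum_R\Big|\sum_i\phi_i\,\overline{v_R(i)}\,g(R+i,j)\Big|^2\le p_j\E|g(S,j)|^2 .
\]
Now use the Cauchy--Schwarz inequality over $(R,j)$.
\end{proof}

We also need to follow the vectors as part of the sample is revealed. For a set $T$ with $\det P_T>0$, let $y_T(j)$ be the component of $x_j$ orthogonal to the span of $x_T$. Put $\pi_T(j)=|y_T(j)|^2$, and $u_T(j)=y_T(j)/|y_T(j)|$ when this is defined.

Give the sites independent uniform labels in $(0,1)$, and let $W_t$ be the set of sites with label above $2^{-t}$, for $t=0,1,\dots$. For $A=R$ or $A=S$, define
\[
M_t(A,j)=2^t\,\pi_{A\cap W_t}(j)/p_j .
\]
Finally, let $z_R(u)=|\det(u,x_R)|^2$. We write $\E_0$ for expectation over the labels and any other auxiliary randomness.

\begin{lemma}\label{lem:reveal}
For $t\ge1$ the following hold.

\textup{(a)} $\E_0\,\nu\{M_t(R,j)\le y\}\le yn\min\{1,n2^{-t}\}$ for $y>0$.

\textup{(b)} $\E_0\E M_t(S,j)=1$ for every $j$.

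\textup{(c)} Sample $(R,j)$ from $\nu/n$, independently of the labels, and condition on $j$ and on $R\cap W_t=T$. For any fixed unit vector $u$ orthogonal to $x_T$, the conditional mean of $z_R(u)/z_R(u_T(j))$ is at most $1$.
\end{lemma}
\begin{proof}
The Cauchy--Binet formula, applied in the orthogonal complement of $x_T$ and $u$, gives
\begin{equation}\label{cb}
\sum_{R\supset T}z_R(u)=\det P_T
\end{equation}
for every unit vector $u$ orthogonal to $x_T$. Let
\[
w(T)=(1-2^{-t})^{|T|}\,2^{-t(n-|T|)}\det P_T,
\]
which is the probability that $S\cap W_t=T$. For $R\supset T$ we have $\nu(R,j)=\pi_T(j)z_R(u_T(j))$. Hence, by \eqref{cb},
\begin{equation}\label{mass}
\E_0\sum_{R:\,R\cap W_t=T}\nu(R,j)=w(T)\,2^t\pi_T(j).
\end{equation}
Summing \eqref{mass} over $T$ gives (b). For (a), sum it over the pairs $(T,j)$ with $|T|<n$ and $2^t\pi_T(j)\le yp_j$, and use $\sum_{|T|<n}w(T)\le\min\{1,n2^{-t}\}$. In (c), the conditional probability of a given $R\supset T$ is $z_R(u_T(j))/\det P_T$, so the claim follows from \eqref{cb}.
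\end{proof}

\section{Proof of the main result}\label{sec:main}

We first bound the linear part $Y$ and give the lower bounds. We then show that exchanges with large $\Delta$ contribute little to $B$, which is the hardest step. A martingale argument converts this into the exponential inequalities.

\begin{lemma}\label{lem:lin}
$\sqrt{\Var Y}\le\sqrt n\,(\frac12\log K+2/e)$.
\end{lemma}
\begin{proof}
For real $a_j$,
\[
\Var\sum_{j\in S}a_j=\sum_jp_ja_j^2-\sum_{i,j}|P_{ij}|^2a_ia_j\le\sum_jp_ja_j^2,
\]
since $(|P_{ij}|^2)$ is positive semidefinite. As $|S|$ is constant, we may take $a_j=\log p_j+\frac12\log K$. Then $|a_j|\le\frac12\log K+\log_+(1/(Kp_j))$. Because $y\log_+^2(1/y)\le4e^{-2}$, we have $\sum_jp_j\log_+^2(1/(Kp_j))\le4e^{-2}n$. Minkowski's inequality finishes the proof.
\end{proof}

A measure on $n$-element sets is \emph{strongly log-concave} if its generating polynomial is Lorentzian in the sense of \cite{bh}. Part (i) of the next theorem is Zhao's example.

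\begin{theorem}[Optimality]\label{thm:opt}
\textup{(i)} For each integer $K\ge2$, some $P\in\mathcal P(n,nK)$ has $\Var L=\frac n4\log^2(K-1)$.

\textup{(ii)} For all large $n$, some strongly log-concave measure on the $n$-element subsets of $[2n]$ has $\Var L\ge cn(\log n)^2$.
\end{theorem}
\begin{proof}
For (i), take $n$ independent letters, each with probabilities $\frac12,\frac1{2(K-1)},\dots,\frac1{2(K-1)}$.

For (ii), let $b=\lfloor n/2+\sqrt n\rfloor$, and take disjoint sets $A_1,A_2\subset[2n]$ of sizes $n$ and $b$. Let $Z$ be binomial$(n,\frac12)$, conditioned on $Z\le b$. Given $Z$, choose uniformly $n-Z$ points of $A_1$ and $Z$ points of $A_2$. The generating polynomial is a positive multiple of the polarization of $\sum_{k\le b}\binom nk x^{n-k}y^k$. A bivariate form with nonnegative ultra-log-concave coefficients and no internal zeros is Lorentzian, and polarization preserves this property \cite[Example 2.26 and Proposition 3.1]{bh}. So the measure is strongly log-concave.

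Up to a constant, $L=\log\binom bZ$. For large $n$ and $n/2-\sqrt n\le k<b$, we have $\binom b{k+1}/\binom bk\le5/\sqrt n$. By the central limit theorem, $Z$ lies in each of $[n/2-\sqrt n,\,n/2-\sqrt n/2]$ and $[n/2,\,b]$ with probability at least $c$. The values of $L$ on these two events differ by at least $c\sqrt n\log n$.
\end{proof}

The idea of the next lemma is as follows. Reveal $R$ until $M_t(R,j)$ becomes large. Since $M_t(R+i,j)$ is rarely large, adding $i$ usually cancels the increase, and this forces $u_T(i)$ and $u_T(j)$ to be nearly parallel. Nearly parallel vectors usually give comparable determinants, so $\Delta$ is not large. Because $B$ is signed, each ``usually'' must be expressed through Lemma \ref{lem:two}. We do this with a random partition of the kind used in locality-sensitive hashing \cite{cha}.

\begin{lemma}[Large exchanges]\label{lem:key}
Let $s\ge C_0\ell_n$. If $f$ vanishes on $(-\infty,s)$ and $|\alpha|,|\beta|\le1$, then
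\[
\big|B\big(f(\Delta)\alpha(i)\beta(j)\big)\big|\le Cn[f]e^{-s/48}.
\]
\end{lemma}
\begin{proof}
Assume $[f]=1$, and set
\[
\Lambda=\tfrac12e^{s/3},\quad r=\Lambda^{1/4},\quad\delta=\Lambda^{-1/8},\quad t_*=\lceil\log_2(n\Lambda^2)\rceil,\quad\omega=2^{-t_*}\Lambda^{-2}.
\]
Choose $C_0$ so that $\Lambda^{1/16}\ge4\log(n+15)$. Then $t_*\le C\Lambda^{1/16}$.

Let $\tau(R,j)$ be the first $t$ with $M_t(R,j)\ge\Lambda$, and let $b_t(R,j)=\one_{\tau=t}$. Since $M_0=1$ and $M_{t+1}\le2M_t$,
\begin{equation}\label{stop}
\tau=t\quad\Longrightarrow\quad\Lambda\le M_t(R,j)<2\Lambda\ \text{ and }\ 2^{-t}\le1/\Lambda .
\end{equation}

For each $T$ we partition the sites with $\pi_T(j)>0$. Put
\[
d_T(i,j)^2=1-|\langle u_T(i),u_T(j)\rangle|^2=\frac{\pi_{T+i}(j)}{\pi_T(j)}.
\]
The Hilbert--Schmidt distance between the matrices $u_T(i)^*u_T(i)$ and $u_T(j)^*u_T(j)$ is $\sqrt2\,d_T(i,j)$. Cut the space of Hermitian matrices by a stationary isotropic Poisson process of hyperplanes, independent of the labels. The number of hyperplanes separating two points is Poisson, with mean proportional to their distance. We choose the intensity so that $i$ and $j$ share a cell with probability $e^{-rd_T(i,j)}$. In each cell pick a \emph{center} at random, with probability proportional to $\pi_T$. Call a cell \emph{small} if its $\pi_T$-mass is less than $\omega$.

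Given $R$ and $t$, write $i\sim j$ for the partition attached to $T=R\cap W_t$. Insert
\[
1=\one_{\tau>t_*}+\sum_{t=1}^{t_*}b_t\left(\one_{i\not\sim j}\one_{i\notin W_t}+\one_{i\not\sim j}\one_{i\in W_t}+\one_{i\sim j}\right)
\]
into $B(f(\Delta)\alpha\beta)$ and apply $\E_0$. We claim that each of the $3t_*+1$ terms has absolute value at most $Cn\Lambda^{-1/8}$. The total is then at most $Cn\Lambda^{-1/16}$, as required. By \eqref{stop} we need only consider $t$ with $2^{-t}\le1/\Lambda$.

\emph{Case 1: $\tau>t_*$.} Here $M_{t_*}(R,j)<\Lambda$. By Lemma \ref{lem:reveal}(a), this event has expected $\nu$-mass at most $n/\Lambda$. Lemma \ref{lem:two}(a), with a single cell, bounds the term by $n\Lambda^{-1/2}$.

\emph{Case 2: $i\not\sim j$ and $i\notin W_t$.} Write $\one_{i\not\sim j}=1-\one_{i\sim j}$ and apply Lemma \ref{lem:two}(a) twice. Since $\E_0\|\one_{i\notin W_t}\|^2=n2^{-t}$, the term is at most $2n\Lambda^{-1/2}$.

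\emph{Case 3: $i\not\sim j$ and $i\in W_t$.} Average over the hyperplanes first. This replaces $\one_{i\not\sim j}$ by $1-e^{-rd}$, where $d=d_T(i,j)$. Because $i\in W_t$,
\[
d^2=M_t(R+i,j)/M_t(R,j).
\]
The function $h(y)=e^{-y/4}(1-\exp(-e^{y/2}))$ is Schwartz, and $1-e^{-rd}=\sqrt{rd}\,h(\log(r^2d^2))$ for $d>0$. Consequently
\[
1-e^{-rd}=\sqrt r\int\hat h(\zeta)\,r^{2\ii\zeta}\,M_t(R+i,j)^{1/4+\ii\zeta}\,M_t(R,j)^{-1/4-\ii\zeta}\,d\zeta ,
\]
where both sides are zero if $d=0$. Fix the labels and $\zeta$, absorb $\one_{i\in W_t}$ into $\alpha$, and apply Lemma \ref{lem:two}(b) with
\[
g(S,j)=M_t(S,j)^{1/4+\ii\zeta},\qquad b(R,j)=\beta(j)\,b_t(R,j)\,M_t(R,j)^{-1/4-\ii\zeta}.
\]
By \eqref{stop}, $\|b\|\le\Lambda^{-1/4}\sqrt n$. By Lemma \ref{lem:reveal}(b) and Jensen's inequality, $\E_0\E|g(S,j)|^2\le1$. So the term is at most $[h]\sqrt r\,\Lambda^{-1/4}n=Cn\Lambda^{-1/8}$.

\emph{Case 4: $i\sim j$.} Abbreviate $z_l=z_R(u_T(l))$, and let $o(l)$ be the center of the cell of $l$. Define two sets of pairs:
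\begin{align*}
G&=\{(R,i):M_t(R,i)\le1/\Lambda\ \text{ or }\ z_{o(i)}\ge\Lambda z_i\},\\
G'&=\{(R,j):z_j\ge4z_{o(j)}\}.
\end{align*}
Suppose that $i\sim j$ with common center $o$, that $\tau(R,j)=t$, and that $(R,i)\notin G$ and $(R,j)\notin G'$. Then
\[
e^{\Delta}=\frac{M_t(R,j)}{M_t(R,i)}\cdot\frac{z_j}{z_o}\cdot\frac{z_o}{z_i}<2\Lambda^2\cdot4\cdot\Lambda=e^s,
\]
and so $f(\Delta)=0$. We may therefore insert the factor
\[
\one_G(R,i)+\one_{G^c}(R,i)\one_{G'}(R,j)
\]
without changing the term. We split the second summand according to whether the cell is small, and apply Lemma \ref{lem:two}(a) to the three resulting pieces.

For the first piece, Lemma \ref{lem:reveal}(a),(c) and Markov's inequality give $\E_0\nu(G)\le2n/\Lambda$. Its contribution is at most $Cn\Lambda^{-1/2}$.

In the piece with small cells, every site $l$ involved has $M_t(R,l)>1/\Lambda$, and hence $p_l\le2^{t_*}\Lambda\pi_T(l)$. We may take $\theta=2^{t_*}\Lambda\omega=1/\Lambda$, so this piece contributes at most $n/\Lambda$.

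For the remaining piece, condition on $T$, $j$, the partition and the center $o=o(j)$. Write $u_T(j)=a\,u_T(o)+d\,u$, where $|a|\le1$, $d=d_T(j,o)$, and $u$ is a unit vector orthogonal to $x_T$. (If $d=0$, then $G'$ cannot occur.) On $G'$,
\[
\sqrt{z_j}\le\tfrac12\sqrt{z_j}+d\sqrt{z_R(u)} ,
\]
so Lemma \ref{lem:reveal}(c) bounds the conditional probability of $G'$ by $4d^2$. Given only $T$ and $j$, the probability that the cell is not small and $d>\delta$ is at most
\[
\omega^{-1}\sum_{l:\,d_T(j,l)>\delta}\pi_T(l)e^{-rd_T(j,l)}\le\frac{ne^{-r\delta}}{\omega}\le2n^2\Lambda^4e^{-\Lambda^{1/8}}\le C\Lambda^{-1/4}.
\]
Here we used $\sum_l\pi_T(l)\le n$ and $\Lambda^{1/8}\ge4\log n$. The part of $G'$ in cells that are not small thus has expected $\nu$-mass at most $n(4\delta^2+C\Lambda^{-1/4})$. This piece contributes at most $Cn\Lambda^{-1/8}$, which proves the claim.
\end{proof}

We can now control the effect of learning a single point.

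\begin{lemma}\label{lem:step}
Let $J$ have law $p/n$. Then $\E e^{c|\xi_J|}\le e^{C\ell_n}$.
\end{lemma}
\begin{proof}
Fix $s\ge C_0\ell_n$ and a smooth, real, even function $\chi$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. With $s_k=2^ks$,
\[
y=y\chi(y/s)+\sum_{k\ge1}y\big(\chi(y/s_k)-\chi(y/s_{k-1})\big).
\]
Substitute $y=\Delta$ in Lemma \ref{lem:cov}. The first function on the right has norm $[\,\cdot\,]$ at most $Cs$. By Lemma \ref{lem:two}(b) with $g=b=\one_A(j)$, it contributes at most $Cs\,p(A)$.

The $k$th function in the sum splits into two parts of norm at most $Cs_k$, supported in $y\ge s_{k-1}$ and in $y\le-s_{k-1}$. Lemma \ref{lem:key} applies to the first part directly, and to the second after interchanging $i$ and $j$. Summing over $k$,
\[
\Big|\sum_{j\in A}p_j\xi_j\Big|\le C_1s\left(p(A)+ne^{-s/48}\right).
\]
Take $A=\{j:\xi_j>2C_1s\}$, and then $A=\{j:\xi_j<-2C_1s\}$. This gives
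\[
\PP(|\xi_J|>2C_1s)\le2e^{-s/48}\qquad\text{for all }s\ge C_0\ell_n,
\]
and integration completes the proof.
\end{proof}

The final step reveals the points in random order, as in \cite{hkpv,pp}.

\begin{theorem}[Uniform bound for the moment generating function]\label{thm:mgf}
Let $q_j\ge p_j$ for all $j$, let $\kappa=\frac1n\sum_jq_j$, and let $F(S)=L(S)+\sum_{j\in S}\log q_j$. For $|\lambda|\le c$,
\[
\log\E e^{\lambda(F-\E F)}\le C\lambda^2n(\log\kappa+\ell_n)^2 .
\]
\end{theorem}
\begin{proof}
Reveal the points of $S$ in uniformly random order, and consider the Doob martingale of $F$. Suppose that $T$ has been revealed and that $m\ge1$ points remain. Then $S'=S\setminus T$ is determinantal with the rank $m$ projection kernel $\Pi_{jl}=y_T(j)y_T(l)^*$, and the next point $J$ has law $\pi_T/m$. Let $D_T$ be the function $D$ of this kernel. Up to a term depending only on $T$,
\[
F=D_T(S')+\sum_{j\in S'}a_j,\qquad a_j=\log\frac{q_j}{\pi_T(j)}\ge0 .
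\]
Lemma \ref{lem:step} controls the increment coming from $D_T$. The increment coming from the sum is
\[
a_J-\sum_l\frac{|\Pi_{Jl}|^2}{\pi_T(J)}\,a_l=a_J-\E[a_{J'}\mid J],
\]
where $(J,J')$ has law $|\Pi_{jl}|^2/m$. Both marginals of this law are $\pi_T/m$, and $\E e^{a_J}\le n\kappa/m$. By the inequalities of H\"older and Jensen, the full increment $\eta$ satisfies, conditionally on the past,
\[
\E e^{c|\eta|}\le\exp\big(C(\ell_n+\log(n\kappa/m))\big).
\]
Lemma \ref{lem:elem} in the appendix then gives $\log\E e^{\lambda\eta}\le C\lambda^2(\ell_n+\log(n\kappa/m))^2$ for $|\lambda|\le c$. Sum over $m$, using $\sum_{m\le n}\log^2(n/m)\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $q_j=1$ and applying the Chernoff bound gives \eqref{main1}. Taking $q_j=p_j$ gives \eqref{main3}, and in particular $\Var D\le Cn\ell_n^2$. Together with Lemma \ref{lem:lin}, this gives \eqref{main2}.
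\end{proof}

\section{Extension to general alphabets and kernels}\label{sec:ext}

Since \eqref{main3} is free of $N$, it passes to infinite alphabets.

\begin{corollary}\label{cor:cont}
Let $\rho$ be a measure on $\C^n$ with $\int x^*x\,d\rho=I$. Sample $x_1,\dots,x_n$ with density $|\det(x_1,\dots,x_n)|^2/n!$ with respect to $\rho^{\otimes n}$. Then
\[
D=-\log\frac{|\det(x_1,\dots,x_n)|^2}{|x_1|^2\cdots|x_n|^2}
\]
satisfies \eqref{main3}.
\end{corollary}
\begin{proof}
Normalizing the vectors and weighting $\rho$ by $|x|^2$, we may assume that $\rho$ lives on the unit sphere. If it has finite support, this is Theorem \ref{thm:main}. Otherwise, split the sphere into finitely many sets of small diameter. By Carath\'eodory's theorem, we can replace $\rho$ on each set by finitely many atoms in that set without changing $\int x^*x\,d\rho$. The resulting measures converge weakly to $\rho$ as the diameters tend to zero. For $\lambda<1$, both $\E e^{\lambda D}$ and $\E D$ are integrals of continuous functions against $\rho^{\otimes n}$, so the inequality survives the limit.
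\end{proof}

Now let $Q$ be any Hermitian $N\times N$ matrix with $0\preceq Q\preceq I$. It defines a random subset $S$ of $[N]$, of variable size, through $\PP(T\subset S)=\det Q_T$. Define $\mu$, $L$ and $H$ from the law of $S$. Although $S$ is a marginal of a projection process, a bound on the joint log-likelihood does not in general bound a marginal one. We choose the hidden points so that their conditional entropy depends only on $|S|$.

\begin{theorem}[Arbitrary Hermitian kernels]\label{thm:gen}
For every such $Q$ and $|\lambda|\le c$,
\[
\log\E e^{\lambda(L-H)}\le C\lambda^2N\ell_N^2 .
\]
In particular, $\Var L\le CN\ell_N^2$, and $\PP(|L-H|\ge t)\le2\exp(-ct^2/(N\ell_N^2+t))$ for $t>0$.
\end{theorem}
\begin{proof}
Call a random variable \emph{good} if, after centering, it satisfies the displayed bound with absolute constants. Sums, differences and conditional expectations of good variables are good.

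Let $x_1,\dots,x_N$ be the rows of $Q^{1/2}$, each with mass one. Add hidden sites $y\in\C^N$ carrying the vectors $y(I-Q)^{1/2}$. Their measure is $N$ times the complex Gaussian law of covariance $I/N$. The total measure $\rho$ has mass $2N$, with $\int x^*x\,d\rho=I$ and $\int|x|^4d\rho\le3N$. Sample $N$ points as in Corollary \ref{cor:cont}. The visible points form a set $S$ with kernel $Q$, and there are $m=N-|S|$ hidden points.

Let $X=-\log|\det|^2$ for the whole sample. Then $X=D+Y$, where $Y$ is the sum of $-\log|x|^2$ over the sampled vectors. The variable $D$ is good by Corollary \ref{cor:cont}. By Andr\'eief's identity and the inequality $\det A\le e^{\operatorname{tr}(A-I)}$ for $A\succeq0$,
\[
\E e^{\lambda Y}=\det\int|x|^{-2\lambda}x^*x\,d\rho\le\exp\int(|x|^{-2\lambda}-1)|x|^2d\rho .
\]
For $|\lambda|\le\frac12$, Taylor's formula bounds the last exponent by $\lambda\E Y+C\lambda^2\int(1+|x|^4)\,d\rho$. So $Y$ is good, and hence so is $X$.

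Fix $S$ with $\mu(S)>0$. Eliminating the rows $x_S$ from the determinant gives
\[
|\det|^2=\mu(S)\,|\det(y_1U,\dots,y_mU)|^2
\]
for an $N\times m$ matrix $U$ with orthonormal columns. The constant $\mu(S)$ is identified by integrating out the hidden points. By unitary invariance of the Gaussian law, the conditional law of the last determinant depends only on $m$ and $N$. Therefore
\begin{equation}\label{hidden}
L=\E[X\mid S]+g_N(|S|),
\end{equation}
where the function $g_N$ does not depend on $Q$.

It remains to show that $g_N(|S|)$ is good. The law of $|S|$ depends only on the eigenvalues of $Q$ \cite{hkpv}, so for this purpose we may take $Q$ diagonal. Then $L$ is a sum of $N$ independent variables $L_j\ge0$ with $\E e^{L_j}\le2$, and it is good by Lemma \ref{lem:elem}. By \eqref{hidden}, so is $g_N(|S|)$.
\end{proof}

Independent sites with a common probability $\frac13$ show that the variance can be of order $N$. Theorem \ref{thm:gen} is thus optimal up to the factor $\ell_N^2$.

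\section{Applications in information theory}\label{sec:app}

The first application is a source coding theorem for a single sample, with a strong converse. It extends the coding bounds of \cite{zhao} to determinantal sources.

\begin{corollary}[Source coding]
Let $P\in\mathcal P(n,N)$ and $\epsilon>0$, and put $E=n\epsilon^2/((\log K+\ell_n)^2+\epsilon)$. There is a code for $S$ with at most $e^{H+n\epsilon}$ codewords and error probability at most $2e^{-cE}$. Every code with at most $e^{H-n\epsilon}$ codewords decodes correctly with probability at most $3e^{-cE}$.
\end{corollary}
\begin{proof}
At most $e^{H+n\epsilon}$ sets satisfy $L\le H+n\epsilon$. Encode these and apply \eqref{main1}. Conversely, any family of at most $e^{H-n\epsilon}$ sets has probability at most $e^{-n\epsilon/2}+\PP(L\le H-n\epsilon/2)$.
\end{proof}

The second is a Shannon--McMillan--Breiman theorem with a rate. It needs no group action and no condition on the shapes of the windows.

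\begin{corollary}[Almost sure equipartition]
Let $S$ be determinantal on a countable set, with a Hermitian kernel $0\preceq Q\preceq I$. Let $A_k$ be any finite sets with $N_k=|A_k|\ge k$. Write $L_k$ and $H_k$ for the negative log-likelihood and the entropy of $S\cap A_k$. Almost surely, for all large $k$,
\[
|L_k-H_k|\le C\ell_{N_k}\sqrt{N_k\log k}.
\]
In particular, $(L_k-H_k)/N_k\to0$.
\end{corollary}
\begin{proof}
The set $S\cap A_k$ is determinantal with kernel $Q_{A_k}$. For large $C$, Theorem \ref{thm:gen} bounds the probability of failure at index $k$ by $2k^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

Finally, Theorem \ref{thm:mgf} with $q_j=1$ and $\lambda=1-\alpha$ shows that the R\'enyi entropies of a projection process satisfy
\[
|H_\alpha-H|\le C|\alpha-1|\,n(\log K+\ell_n)^2\qquad\text{for }|\alpha-1|\le c.
\]

\section{Conclusion}

The scale $\sqrt n\log K$ for the log-likelihood of independent letters persists for all determinantal measures with projection kernels, at an additive cost of order $\sqrt n\log\log n$. The proof uses determinants in an essential way, since under strong log-concavity alone the cost can be $\sqrt n\log n$.

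Two questions remain. The first is whether $\Var D\le Cn$. The iterated logarithm enters only through Lemma \ref{lem:key}, where $\Lambda$ must exceed a power of $\log n$, both to absorb the sum over $t$ and to keep sites close to their centers. The second is whether Theorem \ref{thm:main} holds for strongly Rayleigh measures, which lie between the two classes. We know of no substitute for the form $B$ in that generality.

\appendix
\section*{Appendix}

\begin{lemma}\label{lem:elem}
Suppose that $\E\eta=0$ and $\E e^{a|\eta|}\le e^b$, with $a>0$ and $b\ge1$. Then $\log\E e^{\lambda\eta}\le e\lambda^2b^2/a^2$ for $|\lambda|\le a$.
\end{lemma}
\begin{proof}
Put $\gamma=a/b$. Jensen's inequality gives $\E e^{|\lambda\eta|}\le e^{|\lambda|/\gamma}$ for $|\lambda|\le a$, which suffices when $|\lambda|\ge\gamma$. When $|\lambda|\le\gamma$, comparison of power series gives
\[
\E e^{\lambda\eta}\le1+(\lambda/\gamma)^2\,\E e^{\gamma|\eta|}\le1+e\lambda^2/\gamma^2.\qedhere
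\]
\end{proof}

\end{document}
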